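\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{{\bf k}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\claim}[2]{\par\medskip\noindent{\bf Claim #1.} \emph{#2}\par\medskip}

\begin{document}

\title[Free algebraic families]{Free algebraic families and Tits' type alternative for groups acting on affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group of automorphisms of an irreducible affine variety which is generated by an irreducible family containing the identity, for instance, by finitely many one-parameter unipotent subgroups. We prove in any characteristic that either $G$ is an algebraic group, or $G$ contains algebraic families of every dimension whose members, taken all together, form a basis of a free group. In the second case the non-free pairs of products of $N$ generators lie in a closed subset of codimension at least $cN$. A non-algebraic group generated by finitely many root subgroups of a toric affine variety in characteristic zero contains, moreover, a free product of two root subgroups.
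\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of arbitrary characteristic and $X$ is an irreducible affine variety of dimension $n$ over $\kk$. A \emph{generating family} is an irreducible variety $S$ with a map $s\mapsto[s]\in\Aut(X)$ such that the induced map $S\times X\to X$ is a morphism, $[s]=1$ for some $s$, and $[\bar s]=[s]^{-1}$ for an involution $s\mapsto\bar s$ of the variety $S$. For $s=(s_1,\dots,s_N)\in S^N$ we let $[s]=[s_1]\cdots[s_N]$. These products form a set $G_N$, and $G=\bigcup_NG_N$ is a group.

Any group generated by an irreducible family $A$ containing the identity arises in this way: take $S=A\times A$ and $[a,b]=ab^{-1}$. Such groups are called \emph{algebraically generated} in \cite{CKRS}. For the group generated by connected algebraic subgroups $U_1,\dots,U_m$ one can take $S=U_1\times\dots\times U_m\times\dots\times U_1$. This is an affine space if the $U_i$ are $\Ga$-subgroups.

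We call a subset $\Sigma\subset S^N$ \emph{free} if the automorphisms $[a]$, $a\in\Sigma$, are pairwise distinct and form a basis of a free group. Here is our main result.

\begin{theorem}\label{thm:main}
Let $G\subset\Aut(X)$ be the group defined by a generating family $S$. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] $G$ is a connected affine algebraic group acting regularly on $X$.
\item[(ii)] There are $c>0$ and, for all large $N$, closed subsets $Z_N\subset S^N\times S^N$ of codimension at least $cN$ with the following property. A subset $\Sigma\subset S^N$ with at least two points is free as soon as $(a,b)\notin Z_N$ for all distinct $a,b\in\Sigma$.
\end{itemize}
\end{theorem}

The order $cN$ is optimal, since $\dim S^N$ is linear in $N$. In case (ii) a single Zariski open condition excludes all relations at once. This cannot happen in a semisimple algebraic group, where the torsion elements are dense. It yields free groups whose bases are algebraic varieties.

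\begin{corollary}\label{cor:var}
If $G$ is not algebraic, then for every $d\ge1$ and all large $N$ the variety $S^N$ contains a free locally closed subvariety of dimension $d$. If $S$ is an affine space, one can take a general affine subspace of dimension $d$. Conversely, if some $S^N$ contains a free curve, then $G$ is not algebraic.
\end{corollary}

\begin{corollary}\label{cor:unip}
Let $G\subset\Aut(X)$ be generated by finitely many connected unipotent algebraic subgroups.
\begin{itemize}
\item[(a)] Assume $\kk$ is not algebraic over a finite field. Then either $G$ is a unipotent algebraic group, or $G$ contains the free group $\mathbf F_2$. The latter holds if $G$ is doubly transitive on an orbit with more than one point.
\item[(b)] If $\kk=\overline{\mathbb F}_p$, then $G$ contains $\mathbf F_2$ if and only if $G$ is not algebraic.
\end{itemize}
\end{corollary}

Let us compare this with earlier work. The alternative of Tits \cite{Tits} for linear groups was extended to $\Aut(\mathbb A^2)$ by Lamy \cite{Lam}, to birational transformations of surfaces by Cantat and Urech \cite{Can,Ur}, and to tame automorphisms of $\mathbb A^3$ by Lamy and Przytycki \cite{LP}. Arzhantsev and Zaidenberg \cite[Thm.~1.1, Cor.~1.2]{AZ1} proved Corollary~\ref{cor:unip}(a) in characteristic zero for a toric variety $X$ and a group generated by \emph{root subgroups}, that is, by $\Ga$-subgroups normalized by the acting torus. In \cite{AZ2} they proved it for complex affine surfaces and conjectured the alternative for all affine varieties. Corollary~\ref{cor:unip} confirms this conjecture, as well as Conjecture~1 of \cite{AZ1}. The field $\overline{\mathbb F}_p$ has to be set apart because of ${\rm SL}_2$. Algebraically generated groups were known to be algebraic when they are commutative \cite{CRX} or solvable \cite{KZ,CKRS}. For irreducible affine varieties these results follow from Theorem~\ref{thm:main}; we do not use them.

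In the setting of \cite{AZ1} we obtain a further conclusion. An explicit criterion separating its two cases is given in Proposition~\ref{prop:toric}.

\begin{theorem}\label{thm:toric}
Let ${\rm char}\,\kk=0$, let $X$ be a normal toric affine variety with no torus factor, and let $G$ be generated by finitely many root subgroups. Then either $G$ is an algebraic group, or $G$ contains two root subgroups which generate their free product $\Ga*\Ga$.
\end{theorem}

Our results concern the group $G$ itself and not its arbitrary subgroups. We also leave open whether Theorem~\ref{thm:toric} extends beyond the toric case.

\smallskip
\noindent{\bf Question.} \emph{Let $G\subset\Aut(X)$ be a non-algebraic group generated by finitely many $\Ga$-subgroups. Does $G$ contain two $\Ga$-subgroups which generate their free product?}
\smallskip

The proof of Theorem~\ref{thm:main} has two parts. We show that if $G$ is not algebraic, then either the degrees of the elements of $G_N$ grow exponentially, or a subgroup of finite codimension has a linear representation over a function field with a nonconstant eigenvalue. The main step is a degeneration argument, an algebraic version of the horseshoe, which derives exponential growth from high transitivity. In both cases we then show that a product is nontrivial provided any two consecutive factors have a product of almost maximal size. For degrees we adapt the recursive inequalities of Xie \cite{Xie} from the iterates of one map to arbitrary products. For matrices we use a non-archimedean form of the avalanche principle of Goldstein and Schlag \cite{GS}. Semicontinuity shows that the hypothesis on consecutive factors fails only in large codimension.

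Section~\ref{sec:prelim} collects the preliminaries. The two criteria for (ii) are proved in Section~\ref{sec:exp}, and highly transitive actions are studied in Section~\ref{sec:trans}. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:general}, and Theorem~\ref{thm:toric} in Section~\ref{sec:toric}.

\section{Preliminaries on algebraically generated groups}\label{sec:prelim}

\noindent{\bf Convention.} Until subsection~\ref{ss:end} the field $\kk$ is uncountable. Thus an irreducible variety is not a countable union of proper closed subsets. Varieties other than $X$ may be reducible. We often write $s$ for $[s]$.

\subsection{Subgroups of finite codimension}
The group $G$ acts on $\cO(X)$ by $g\cdot f=f\circ g^{-1}$. Since $\cO(S^N\times X)=\cO(S^N)\otimes\cO(X)$, for any $f\in\cO(X)$
\begin{equation}\label{eq:fin}
s\mapsto s\cdot f\ \text{ is a morphism from $S^N$ to a finite-dimensional subspace of }\cO(X).
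\end{equation}
Condition (i) of Theorem~\ref{thm:main} holds if and only if $G$ acts locally finitely on $\cO(X)$. Indeed, in the latter case $G$ embeds in $\GL(V)$ for a finite-dimensional subspace $V$ generating $\cO(X)$, and the image is closed and connected by \cite[Prop.~7.5]{Hum}.

A \emph{family in} a subgroup $H\subset G$ is an irreducible locally closed subvariety $P$ of some $S^N$ with $[P]\subset H$. Products and inverses of families are families. An \emph{$H$-variety} is a variety $Y$ with an $H$-action such that $P\times Y\to Y$ is a morphism for every family $P$ in $H$.

We say that $H$ has \emph{finite codimension} if it is the stabilizer of a point in a $G$-variety. Then the preimage of $H$ in $S^N$ is closed, and so, $H\cap G_N$ is a finite union of families. This class of subgroups is closed under finite intersections. It contains the pointwise stabilizer of any finite subscheme $\xi\subset X$, because the morphisms $\xi\to X$ form a $G$-variety. The next lemma is standard; cf.\ \cite{Ram} and \cite[Sect.~1]{AFKKZ}.

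\begin{lemma}\label{lem:codim}
Let $H'\subset H$ be subgroups of finite codimension.
\begin{itemize}
\item[(a)] The $H$-orbits in a $G$-variety are locally closed, and the $G$-orbits are irreducible. One has $H=(H\cap G_r)H'$ for some $r$.
\item[(b)] $H$ is generated by $H\cap G_r$ for some $r$.
\item[(c)] If $Y\subset X$ is closed and $H$-stable, then some subgroup of finite codimension contained in $H$ preserves every component of $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y$ be a point of a $G$-variety. The closures of the sets $G_Ny$ are irreducible and increase, so they stabilize. Hence some $G_Ny$ contains a dense open subset of $\overline{Gy}$. The orbit $Gy$ is the union of the translates of this subset, and finitely many translates suffice. Thus $Gy$ is irreducible and locally closed, and $Gy=G_ry$ for some $r$. If $H'$ is the stabilizer of $y$, this gives $G=G_rH'$, and so, $H=(H\cap G_r)H'$. If $H$ is the stabilizer of $y$, then $Hz$ is the fiber over $y$ of the orbit $G(y,z)$, hence it is locally closed.

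(b) Let $G=HG_r$ and $h=s_1\cdots s_m\in H$, where $s_i\in G_1$. Choose $\tau_i\in G_r$ with $s_1\cdots s_i\tau_i\in H$ and $\tau_0=\tau_m=1$. Then $h$ is the product of the elements $\tau_{i-1}^{-1}s_i\tau_i\in H\cap G_{2r+1}$.

(c) On every component pick a point lying on no other component, and take the pointwise stabilizer of these points in $H$.
\end{proof}

\subsection{Homogeneous varieties}
In this subsection $H$ has finite codimension. The following lemma is a weak form of Kleiman's transversality theorem; cf.\ \cite[Sect.~1]{AFKKZ}.

\begin{lemma}\label{lem:move}
Let $H$ act transitively on an irreducible $H$-variety $O$ of dimension $q$.
\begin{itemize}
\item[(a)] There is a family $P$ in $H$ such that $Px$ is dense in $O$ for every $x\in O$.
\item[(b)] If $F,A\subset O$ are locally closed and $\dim F+\dim A\le q$, then $hF\cap A$ is finite for some $h\in H$.
\end{itemize}
\end{lemma}

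\begin{proof}
Given a family $P$, call $(p,x)\in P\times O$ \emph{regular} if the fiber of the map $p'\mapsto p'x$ has dimension $\dim P-q$ at $p$. This is an open condition, and $Px$ is dense if and only if $(p,x)$ is regular for some $p$.

(a) As $H$ is a countable union of families, one of them, say $P_0$, admits a regular pair. The family $P_1=P_0^{-1}P_0$ contains the identity, and $P_1x$ is dense for all $x$ in a nonempty open set $U$. Cover $O$ by finitely many translates $h_iU$, and let $P$ be the product of the families $h_iP_1h_i^{-1}$.

(b) Take $P$ as in (a). For a nonempty constructible set $B\subset O$, the irregular pairs in $P\times B$ form a set of dimension less than $\dim P+\dim B$. So, for general $p$, the points $x\in B$ with $(p,x)$ irregular form a set of dimension less than $\dim B$. We apply this $q+1$ times. It follows that for general $(p_0,\dots,p_q)\in P^{q+1}$ and every $x\in O$ there is an $i$ such that $(p_i,p_{i-1}\cdots p_0x)$ is regular.

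Fix $i$, and consider the tuples $(p_0,\dots,p_q,x)$ for which this pair is regular, $x\in F$, and $p_q\cdots p_0x\in A$. Once $x$ and the $p_j$ with $j\ne i$ are given, $p_i$ varies in a set of dimension at most $\dim P-q+\dim A$. Hence these tuples form a set of dimension at most $\dim P^{q+1}$, whose general fiber over $P^{q+1}$ is finite.
\end{proof}

We construct quotients by Weil's method of gluing translates.

\begin{lemma}\label{lem:quot}
Let $O\subset X$ be an irreducible $H$-orbit, and let $W\subset O$ be an irreducible closed subset stable under a subgroup of finite codimension. Assume that the $H$-translates of $W$ form a partition of $O$. Then there is a flat surjective equivariant morphism $\pi\colon O\to T$ onto an $H$-variety of dimension $\dim O-\dim W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:codim}(a) all the translates are of the form $hW$ with $h\in H\cap G_r$. So the equivalence relation defined by the partition is constructible. The Chow points of the fibers of its closure define a rational map on $O$ whose general fibers are the translates of $W$. Hence the rational functions which are constant on general translates form an $H$-stable subfield $\mathcal F\subset\kk(O)$ of transcendence degree $\dim O-\dim W$.

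Choose a dense open set $O_0\subset O$ and a flat surjective morphism $\pi_0\colon O_0\to T_0$ onto a model of $\mathcal F$. By faithful flatness, the local ring of $T_0$ at $\pi_0(x)$ is $\mathcal F\cap\cO_{O,x}$. Cover $O$ by finitely many translates of $O_0$ and glue the corresponding models of $\mathcal F$, identifying points with the same local ring. We obtain an integral scheme $T$ of finite type whose closed points are the rings $\mathcal F\cap\cO_{O,x}$, $x\in O$. It comes with an $H$-action and a faithfully flat equivariant morphism $\pi\colon O\to T$. By Lemma~\ref{lem:move}(a) any two points of $T$ can be moved simultaneously into $T_0$, and so, $T$ is separated. For a family $P$ in $H$, the morphism $(p,x)\mapsto\pi(px)$ descends to $P\times T$, since the descent condition holds for every $p$ and $P$ is reduced.
\end{proof}

\subsection{Degrees and gauges}\label{ss:deg}
Let $L$ be the hyperplane class of a projective closure of $X$, rescaled so that $(L^n)=1$. For $g\in G$ let $gL$ be the pullback of $L$ under $g^{-1}$. This is a nef class on a suitable birational model. Intersection numbers of such classes are computed on a common model, and they are invariant under $G$. We let
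\[\delta_i(g)=\big((gL)^i\cdot L^{n-i}\big),\qquad 0\le i\le n,\]
so that $\delta_0=\delta_n=1$. The following facts hold in any characteristic.

The sequence $\log\delta_i(g)$ is concave in $i$ \cite[Sect.~1.6]{Laz}; in particular, $1\le\delta_i\le\delta_1^i$. The function $\delta_i$ takes finitely many values on $S^N$ and is lower semicontinuous, that is, the sets $\{\delta_i\le t\}$ are closed; see \cite{Xie}. Finally, for nef real divisor classes and $\kappa=2^n$ one has the reverse Khovanskii--Teissier inequality \cite[Thm.~3.5]{JL} (cf.\ \cite{Dang}):
\begin{equation}\label{eq:rkt}
(D^n)\,(B_1\cdots B_i\cdot C_1\cdots C_{n-i})\le\kappa\,(B_1\cdots B_i\cdot D^{n-i})\,(D^i\cdot C_1\cdots C_{n-i}).
\end{equation}
Taking $D=gL$ we get $\delta_i(gh)\le\kappa\,\delta_i(g)\delta_i(h)$.

\begin{definition}
A function $\varphi\colon G\to\mathbb R$ is a \emph{gauge with constant $K>0$} if on every $S^N$ it is lower semicontinuous with finitely many values, and $|\varphi(gs)-\varphi(g)|\le K$ for all $g\in G$ and $s\in G_1$. We write $\varphi[N]=\max_{G_N}\varphi$. The limit of $\varphi[N]/N$, if it exists, is the \emph{rate} of $\varphi$.
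\end{definition}

Thus $\log\delta_i$ is a gauge, and it has a rate $\lambda_i$ by subadditivity. All the maxima on $S^N$ are attained at a general point. Hence the sequence $\lambda_0=0,\lambda_1,\dots,\lambda_n=0$ is concave. We say that $G$ has \emph{exponential degree growth} if $\lambda_1>0$.

The degree of the closure of the graph of $g$ in the Segre embedding is a fixed linear combination of the $\delta_i(g)$. So the refined B\'ezout theorem \cite[Ex.~8.4.2]{Ful} gives, for locally closed $F,A\subset X$,
\begin{equation}\label{eq:bez}
\#\{\text{irreducible components of }F\cap g^{-1}A\}\le{\rm const}(F,A)\cdot\delta_1(g)^n.
\end{equation}

\section{Tits' type alternative for expanding groups}\label{sec:exp}

\subsection{A local criterion of freeness}

\begin{definition}
We say that $G$ is \emph{expanding} if there are $c>0$ and, for all large $N$, subsets $\cE_N\subset G$ such that the following hold.
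\begin{itemize}
\item[(E1)] For $|l-N|\le1$ the closure of $\{s\in S^l\mid[s]\notin\cE_N\}$ has codimension at least $cN$.
\item[(E2)] If $m\ge2$, $g_1,\dots,g_m\in G_{\lceil N/2\rceil}$, and $g_jg_{j+1}\in\cE_N$ for all $j<m$, then $g_1\cdots g_m\ne1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:free}
An expanding group satisfies condition {\rm(ii)} of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Split every $a\in S^N$ into halves $a'\in S^{\lfloor N/2\rfloor}$ and $a''\in S^{\lceil N/2\rceil}$. A nonempty reduced word in the elements of $\Sigma$ becomes a product of at least two halves or inverses of halves. The product of two consecutive factors is one of
\[a'a'',\qquad a''a',\qquad a''b',\qquad a''(b'')^{-1},\qquad (a')^{-1}b'\]
or of their inverses, for some distinct $a,b\in\Sigma$. Each of these ten expressions defines a map $S^N\times S^N\to S^l$ with $|l-N|\le1$, which is a projection followed by an automorphism. Let $Z_N$ be the union of the preimages of the closed sets in (E1). Then ${\rm codim}\,Z_N\ge cN$. If the pairs of distinct points of $\Sigma$ avoid $Z_N$, the word is nontrivial by (E2).
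\end{proof}

Condition (E1) will come from the next lemma. It says that passing to a subvariety of codimension $e$ costs no more than $2e$ letters.

\begin{lemma}\label{lem:dev}
Let $\varphi$ be a gauge with constant $K$. Then for every irreducible closed subset $W\subset S^N$ of codimension $e$ one has $\max_W\varphi\ge\varphi[N]-2Ke$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. For $s\in S$ the function $\varphi_s(g)=\varphi(sg)$ is a gauge with constant $K$. Let $W_s\subset S^{N-1}$ be the fiber of the first projection $W\to S$.

Assume this projection is dominant. The maximum of $\varphi$ on $S^N$ is attained on a dense open set. So for general $s$ we have $\varphi_s[N-1]=\varphi[N]$, while $W_s$ has a component of codimension $e$. We conclude by induction.

Assume it is not dominant, and take $s$ in the image. The components of $W_s$ have codimension at most $e-1$, hence $\max_W\varphi\ge\varphi_s[N-1]-2K(e-1)$. It remains to check that $\varphi_s[N-1]\ge\varphi[N]-2K$. For $N\ge2$ this holds because $sG_{N-1}\supset G_{N-2}$. For $N=1$ it holds because $\varphi(s)\ge\varphi(1)-K$.
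\end{proof}

In particular, let $\varphi$ have rate $\lambda$, and fix $\varepsilon>0$. For $l=N+O(1)$ and $N$ large we get
\begin{equation}\label{eq:dev}
{\rm codim}\,\{s\in S^l\mid\varphi(s)<(\lambda-\varepsilon)N+O(1)\}\ge\varepsilon N/(3K).
\end{equation}

To verify (E2) we use the following observation. Let $\alpha,\beta>0$ and $\alpha^2\ge4\beta$. Then
\begin{equation}\label{eq:rec}
x_0=1,\quad x_1\ge\alpha,\quad x_{j+1}+\beta x_{j-1}\ge\alpha x_j\ \ (0<j<m)\quad\Longrightarrow\quad x_m\ge(\alpha/2)^m.
\end{equation}
Indeed, $x_{j+1}\ge\alpha x_j/2$ by induction on $j$.

\subsection{Groups of exponential degree growth}
The three-term inequality in the next proof is modeled on those of \cite{Xie}.

\begin{proposition}\label{prop:deg}
If $G$ has exponential degree growth, then $G$ is expanding.
\end{proposition}

\begin{proof}
Let $\lambda=\lambda_1>0$, and let $p$ be the largest index with $\lambda_p=p\lambda$. Then $1\le p<n$ and $\mu:=\lambda_{p+1}-\lambda_p<\lambda$. By concavity, $\lambda_i=i\lambda$ for $i\le p$ and $\lambda_i\le p\lambda+(i-p)\mu$ for $i\ge p$. It follows that
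\begin{equation}\label{eq:conc}
\lambda_i+\lambda_{i+1}\le(2p-1)\lambda+(i+1-p)(\lambda+\mu),\qquad0\le i<n.
\end{equation}
Fix $\varepsilon>0$ with $8\varepsilon<\min\{\lambda,\lambda-\mu\}$. Put $\nu=N/2$ and
\[\cE_N=\{g\mid\log\delta_p(g)\ge(p\lambda-\varepsilon)N\},\qquad\alpha=\kappa^{-3}e^{(\lambda-4\varepsilon)\nu},\qquad\beta=e^{(\lambda+\mu)\nu}.\]
Condition (E1) holds by \eqref{eq:dev}. For large $N$ we have $\alpha>2$, $\alpha^2\ge4\beta$, and $\delta_i\le e^{(\lambda_i+\varepsilon)\nu}$ on $G_{\lceil\nu\rceil}$ for all $i$.

Take $g_1,\dots,g_m$ as in (E2). Let $L_j=g_1\cdots g_jL$ and $x_j=(L_j\cdot L^{n-1})=\delta_1(g_1\cdots g_j)$. From $\delta_p(g_1g_2)\le\kappa\delta_p(g_1)\delta_p(g_2)$ we deduce $x_1\ge\delta_p(g_1)^{1/p}\ge\alpha$. For $0<j<m$ consider the nef class $D=L_{j+1}+\beta L_{j-1}$. On the one hand,
\[(D^n)\ge\beta^{n-p}(L_{j+1}^p\cdot L_{j-1}^{n-p})=\beta^{n-p}\delta_p(g_jg_{j+1})\ge\beta^{n-p}e^{(2p\lambda-2\varepsilon)\nu}.\]
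On the other hand, \eqref{eq:rkt} and \eqref{eq:conc} give, for $0\le i<n$,
\[\beta^{n-1-i}(L_{j+1}^i\cdot L_j\cdot L_{j-1}^{n-1-i})\le\kappa\beta^{n-1-i}\delta_i(g_{j+1})\delta_{i+1}(g_j)\le\kappa\beta^{n-p}e^{((2p-1)\lambda+2\varepsilon)\nu}.\]
Summing with binomial coefficients we obtain
\[(L_j\cdot D^{n-1})\le\kappa^2\beta^{n-p}e^{((2p-1)\lambda+2\varepsilon)\nu}.\]
One more application of \eqref{eq:rkt}, with $i=1$, yields
\[x_{j+1}+\beta x_{j-1}=(D\cdot L^{n-1})\ge\frac{(D^n)}{\kappa\,(L_j\cdot D^{n-1})}\,x_j\ge\alpha x_j.\]
By \eqref{eq:rec}, $\delta_1(g_1\cdots g_m)>1$. Hence $g_1\cdots g_m\ne1$.
\end{proof}

\subsection{Representations over function fields}
Let $H\subset G$ have finite codimension, and let $E$ be a finitely generated field over $\kk$. We call a representation $\rho\colon H\to\GL_d(E)$ \emph{regular} if on every family in $H$ it is a morphism into a finite-dimensional $\kk$-subspace of ${\rm Mat}_d(E)$.

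\begin{proposition}\label{prop:lin}
Let $\rho$ be regular. If the characteristic polynomial of some $\rho(h_0)$ has a coefficient outside $\kk$, then $G$ is expanding.
\end{proposition}

\begin{proof}
Choose a discrete absolute value on $E$, trivial on $\kk$, which exceeds $1$ on this coefficient. Let $\|A\|$ be the largest absolute value of the entries of a matrix $A$. The matrix $\rho(h_0)$ has an eigenvalue of absolute value greater than $1$, so $\|\rho(h_0)^m\|$ grows exponentially. The balls $\{\|A\|\le t\}$ are $\kk$-subspaces. Hence on every family in $H$ the functions $\log\|\wedge^i\rho\|$ are lower semicontinuous with finitely many values.

We first extend these functions to $G$. Let $H$ be the stabilizer of $y$. Using generic flatness and finitely many translations, we find a finite disjoint union $B$ of families such that the map $B\to Gy$, $\tau\mapsto\tau y$, is flat and surjective. Fix $r$ with $[B]\subset G_r$, and let
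\[\psi_i(g)=\max\{\log\|\wedge^i\rho(g\tau)\|\ \mid\ \tau\in B,\ g\tau\in H\},\qquad0\le i\le d.\]

\claim{1}{Each $\psi_i$ is a gauge and has a rate $\theta_i$.}

\noindent\emph{Proof of Claim 1.} The set $\{(s,\tau)\in S^N\times B\mid s\tau\in H\}$ is the fiber product of $S^N$ and $B$ over $Gy$, where $S^N$ is mapped by $s\mapsto s^{-1}y$. Its projection to $S^N$ is therefore open and surjective. So $\psi_i$ takes finitely many values on $S^N$, and the sets $\{\psi_i>t\}$ are open.

Let $K>0$ be an upper bound for all $\log\|\wedge^i\rho\|$ on $H\cap G_{2r+1}$. If $g\tau$ and $gs\tau'$ lie in $H$, where $\tau,\tau'\in G_r$ and $s\in G_1$, then they differ by the factor $\tau^{-1}s\tau'\in H\cap G_{2r+1}$. Hence $\psi_i$ is a gauge with constant $K$, and
\begin{equation}\label{eq:near}
\big|\psi_i(g)-\log\|\wedge^i\rho(g\tau)\|\big|\le K\quad\text{whenever }\tau\in G_r,\ g\tau\in H.
\end{equation}
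Writing $gg'\tau=(g\tau')(\tau'^{-1}g'\tau)$ with $\tau'\in B$ and $g\tau'\in H$, we get
\[\psi_i[N+N']\le\psi_i[N]+\psi_i[N'+r]\le\psi_i[N]+\psi_i[N']+Kr.\]
So the rate exists.\qed

\medskip
We have $\theta_1>0$ and $\theta_i\le i\theta_1$. Let $p\le d$ be the largest index with $\theta_p=p\theta_1$. Put $\theta=\theta_p$ and $\sigma=\wedge^p\rho$. The Smith normal form gives
\[\|\wedge^2\sigma(h)\|=\|\wedge^{p-1}\rho(h)\|\cdot\|\wedge^{p+1}\rho(h)\|.\]
Both sides vanish if $p=d$, and $\theta_{p-1}+\theta_{p+1}<2\theta$ if $p<d$. Hence there is $\eta>0$ such that, for any $\varepsilon>0$ and all large $N=2\nu$,
\begin{equation}\label{eq:upper}
\|\sigma(h)\|\le e^{(\theta+\varepsilon)\nu}\quad\text{and}\quad\|\wedge^2\sigma(h)\|\le\beta:=e^{(2\theta-\eta)\nu}\qquad\text{for }h\in H\cap G_{\lceil\nu\rceil+2r}.
\end{equation}
Fix $\varepsilon$ with $6\varepsilon<\min\{\theta,\eta\}$, and let
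\[\alpha=e^{(\theta-3\varepsilon)\nu},\qquad\cE_N=\{g\mid\psi_p(\tau g)\ge(\theta-\varepsilon)N+K\ \text{ for all }\tau\in G_r\}.\]
To get (E1), apply \eqref{eq:dev} on $S^r\times S^l$ and project to $S^l$. The codimension drops by at most the constant $r\dim S$.

\claim{2}{Any square matrices $A_1,A_2,A_3$ of the same size satisfy
\[\|A_1A_2\|\,\|A_2A_3\|\le\|A_1A_2A_3\|\,\|A_2\|+\|A_1\|\,\|\wedge^2A_2\|\,\|A_3\|.\]}

\noindent\emph{Proof of Claim 2.} Choose coordinate covectors $\xi,\xi'$ and basis vectors $v,v'$ such that $|\xi A_1A_2v|=\|A_1A_2\|$ and $|\xi'A_2A_3v'|=\|A_2A_3\|$. Then use the identity
\[(\xi A_1A_2v)(\xi'A_2A_3v')-(\xi A_1A_2A_3v')(\xi'A_2v)=(\xi A_1\wedge\xi')(\wedge^2A_2)(v\wedge A_3v').\]
This proves the claim.\qed

\medskip
Take $g_1,\dots,g_m$ as in (E2). Let $\tau_0=1$, choose $\tau_j\in G_r$ with $g_1\cdots g_j\tau_j\in H$, and put
\[A_j=\sigma(\tau_{j-1}^{-1}g_j\tau_j),\qquad x_j=\|A_1\cdots A_j\|.\]
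The bounds \eqref{eq:upper} apply to every $A_j$, and $\|A_jA_{j+1}\|\ge e^{2(\theta-\varepsilon)\nu}$ by \eqref{eq:near}. Hence $x_1\ge\alpha$. Claim~2, applied to the matrices $A_1\cdots A_{j-1}$, $A_j$ and $A_{j+1}$, gives $\alpha x_j\le x_{j+1}+\beta x_{j-1}$. For large $N$ we have $\alpha^2\ge4\beta$ and $\alpha>2e^K$, so $x_m>e^K$ by \eqref{eq:rec}. However, $g_1\cdots g_m=1$ would imply $\tau_m\in H$ and $x_m=\|\sigma(\tau_m)\|\le e^K$. This proves (E2).
\end{proof}

\section{Transitive actions and degree growth}\label{sec:trans}

We need three classical facts.
\begin{itemize}
\item[(F1)] Let $f\colon Y\to T$ be a morphism with $Y$ equidimensional and $T$ smooth and irreducible. If $A\subset T$ is irreducible and locally closed, then every component of $f^{-1}(A)$ has codimension at most ${\rm codim}\,A$.
\item[(F2)] Let $f\colon Y\to T$ be a birational morphism of irreducible varieties with $T$ smooth. If the fiber of $f$ through $y$ contains another point, then $y$ lies on a prime divisor whose image has codimension at least two \cite[Ch.~II, \S4.4]{Sha}.
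\item[(F3)] Let $f\colon Y\to T$ be a morphism with $T$ smooth and irreducible, and assume every component of $Y$ has dimension at least $\dim T$. If some fiber has $m$ isolated points, then a general fiber has at least $m$ isolated points.
\end{itemize}
For (F3), notice that by Zariski's Main Theorem the quasi-finite locus of $f$ is dense and open in a finite $T$-variety all of whose components dominate $T$. As $T$ is normal, the number of points in a fiber of the latter variety is maximal for a general fiber.

\begin{proposition}\label{prop:horse}
Let $H\subset G$ have finite codimension, let $O\subset X$ be an irreducible $H$-orbit, and let $\pi\colon O\to T$ be a surjective equivariant morphism onto an $H$-variety of dimension $q\ge1$. Assume that every subgroup $H'\subset H$ of finite codimension has an orbit in $T$ with finite complement. Then $G$ has exponential degree growth.
\end{proposition}

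\begin{proof}
The variety $T$ is irreducible and homogeneous, hence smooth. Any finite subset of $T$ is fixed pointwise by a subgroup $H'\subset H$ of finite codimension, namely, by the stabilizer of a set of preimages in $O$.

Choose $t_1,\dots,t_4\in T$ successively, so that $t_{i+1}$ lies in the cofinite orbit of such a subgroup fixing $t_1,\dots,t_i$. These points are distinct, and the $H$-orbit of $t=(t_1,\dots,t_4)$ is dense in $T^4$. By Lemma~\ref{lem:codim}(a), $Qt$ is dense for some family $Q$ in $H$. Fix $x\ne x'$ in $T$. There are a smooth irreducible curve $C$, a point $0\in C$, and a morphism $c\mapsto g_c$ from $C\setminus\{0\}$ to $Q$ such that $g_ct$ tends to $(x,x,x',x')$ as $c\to0$. Let $\Gamma\subset C\times T\times T$ be the closure of
\[\{(c,u,v)\mid c\ne0,\ u=g_cv\}.\]
This is an irreducible variety of dimension $q+1$. Its two projections to $C\times T$ are isomorphisms over $C\setminus\{0\}$. Its \emph{special fiber} $\{c=0\}$ contains the points $(x,t_1)$, $(x,t_2)$, $(x',t_3)$ and $(x',t_4)$.

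\claim{1}{For some component of the special fiber, the image under $(u,v)\mapsto u$ has dimension strictly between $0$ and $q$.}

\noindent\emph{Proof of Claim 1.} By (F2) there are components $\Gamma'$ and $\Gamma''$ whose images have dimension less than $q$ and contain $x$ and $x'$, respectively. If both images are points, then $\Gamma'=\{x\}\times T$ and $\Gamma''=\{x'\}\times T$. Under the other projection $\Gamma\to C\times T$ both of them dominate the divisor $\{0\}\times T$. This is impossible: a separated birational morphism to a smooth variety has at most one point over the generic point of a prime divisor.\qed

\medskip
Let $\Gamma_0$ be a dense open subset of this component which meets no other component of the special fiber. Shrinking it, we may assume that its image $A\subset T$ is locally closed and that $\Gamma_0\to A$ is flat. Then $\dim A>0$, and for $a\in A$ the set
\[F_a=\{v\in T\mid(a,v)\in\Gamma_0\}\]
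has pure dimension $q-\dim A>0$. The next claim shows that a translate of one such fiber gives rise to two others.

\claim{2}{There is a family $P$ in $H$ with the following property. For every dense open $A'\subset A$ there is a dense open $A''\subset A$ such that, for any $a\in A''$ and for general $p\in P$, the set $pF_a\cap A$ has two isolated points lying in $A'$.}

\noindent\emph{Proof of Claim 2.} For a family $P$ in $H$ let $I_P\subset P\times(\Gamma_0\times_A\Gamma_0)$ be the set of tuples $(p,a,v_1,v_2)$ such that $pv_1$ and $pv_2$ are distinct isolated points of $pF_a\cap A$. It is open in the preimage of $A\times A$ under the morphism $(pv_1,pv_2)$, and it is quasi-finite over $P\times A$. By (F1) its components have dimension at least $\dim P+\dim A$. So each of them dominates $P\times A$.

Fix $a,a_1\in A$, and let $H_1\subset H$ be a subgroup of finite codimension fixing $a_1$. Some translate of $F_a$ contains $a_1$. Being infinite, it meets the cofinite orbit of $H_1$. Hence, for all but finitely many $a_2\in A$, some translate of $F_a$ contains both $a_1$ and $a_2$. Now apply Lemma~\ref{lem:move}(b) to the cofinite orbit of a subgroup of finite codimension fixing $a_1$ and $a_2$. We obtain $h\in H$ such that $hF_a\cap A$ is finite and contains $a_1$ and $a_2$.

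The pairs $(a_1,a_2)$ obtained in this way are not contained in a countable union of proper closed subsets of $A\times A$, whereas $H$ is a countable union of families. So for some $P$ a component $I$ of $I_P$ dominates $A\times A$ via $(pv_1,pv_2)$. The condition $pv_1,pv_2\in A'$ defines a dense open subset of $I$. Its image contains a dense open subset of $P\times A$, and we let $A''$ be the projection of the latter to $A$.\qed

\medskip
Put $A_0=A$, and let $A_{j+1}$ be the set $A''$ associated with $A'=A_j$. Fix $a_0\in\bigcap_jA_j$ and $F=F_{a_0}$. Given $m\ge2$, Claim~2 lets us choose $p_1,\dots,p_m\in P$ successively so that there are $2^m$ sequences $(a_1,\dots,a_m)$ in which every $a_j$ lies in $A_{m-j}$ and is an isolated point of $p_jF_{a_{j-1}}\cap A$.

Let $Y\subset F\times\Gamma^{m-1}$ consist of the points $\big(v_0,(c_j,u_j,v_j)_{0<j<m}\big)$ such that
\[u_j=p_jv_{j-1}\quad(0<j<m)\qquad\text{and}\qquad p_mv_{m-1}\in A.\]
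By (F1) the components of $Y$ have dimension at least
\[(q-\dim A)+(m-1)(q+1)-(m-1)q-(q-\dim A)=m-1.\]
Each of our sequences gives a point of $Y$ with $c_j=0$, $u_j=a_j$ and $v_{j-1}=p_j^{-1}a_j$. This point is isolated in the fiber of $Y\to C^{m-1}$ over the origin. Indeed, near it this fiber satisfies $(u_j,v_j)\in\Gamma_0$ for all $j$. So $u_1\in p_1F\cap A$ equals $a_1$, then $u_2\in p_2F_{a_1}\cap A$ equals $a_2$, and so on.

By (F3), the fiber of $Y$ over a general point $(c_1,\dots,c_{m-1})$ has at least $2^m$ isolated points. This fiber is isomorphic to $F\cap g^{-1}A$, where
\[g=p_m\,g_{c_{m-1}}^{-1}\,p_{m-1}\cdots g_{c_1}^{-1}\,p_1\in H\cap G_{lm}\]
and $l$ does not depend on $m$. Hence $\pi^{-1}(F)\cap g^{-1}\pi^{-1}(A)$ has at least $2^m$ components. By \eqref{eq:bez} we get $2^m\le{\rm const}\cdot\delta_1(g)^n$, and so, $\lambda_1>0$.
\end{proof}

\section{Tits' type alternative in the general case}\label{sec:general}

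\subsection{The structure of a non-algebraic group}
We call an irreducible closed subset $Z\subset X$ \emph{special} if it is stable under a subgroup $H$ of finite codimension. We call it \emph{bounded} if, in addition, $H$ acts locally finitely on $\cO(Z)$. By \eqref{eq:fin} and Lemma~\ref{lem:codim}(a), local finiteness passes from a subgroup $H'\subset H$ of finite codimension to $H$. So boundedness does not depend on the choice of $H$. Points are bounded.

A bounded subvariety $Z$ is fixed pointwise by a subgroup of finite codimension. Indeed, take a finite-dimensional $H$-stable subspace $V$ generating $\cO(Z)$, and a finite subset of $Z$ on which no nonzero element of $V$ vanishes identically. The pointwise stabilizer of this subset in $H$ acts trivially on $V$.

\begin{proposition}\label{prop:struct}
If $G$ does not act locally finitely on $\cO(X)$, then $G$ is expanding.
\end{proposition}

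\begin{proof}
By assumption $X$ is special and not bounded. Let $Z$ be a special subvariety of minimal dimension which is not bounded. Then $\dim Z\ge1$. We distinguish two cases.

\medskip
\noindent{\bf Case 1.} \emph{Some subgroup $H$ of finite codimension preserves $Z$ and has no dense orbit in $Z$.}
\medskip

Choose $f\in\cO(Z)$ such that the $\kk$-span $M$ of $H\cdot f$ has infinite dimension. For $z\in Z$ the components of $\overline{Hz}$ are special by Lemma~\ref{lem:codim}(c), hence bounded by the choice of $Z$. It follows that $H$ acts locally finitely on $\cO(\overline{Hz})$. So the restriction of $M$ to $Hz$ has finite dimension. In other words, the infinite matrix
\[\big((h\cdot f)\circ h'\big)_{h,h'\in H}\]
with entries in $\cO(Z)$ has finite rank at every point of $Z$. The loci where the rank is at most a given integer are closed and cover $Z$, so one of them equals $Z$. Thus the matrix has finite rank over the field $E=\kk(Z)$.

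Let $H$ act $E$-linearly on the space of all maps $\chi\colon H\to E$ by $(h\chi)(h')=\chi(h^{-1}h')$. The formula $\iota(u)(h')=u\circ h'$ defines an injective, $\kk$-linear and $H$-equivariant map $\iota$ from $M$ to this space. We have just seen that the $E$-span of $\iota(M)$ has finite dimension $d$. Choosing a basis inside $\iota(M)$ we get a representation $\rho\colon H\to\GL_d(E)$, which is regular by \eqref{eq:fin}.

Suppose that the characteristic polynomials of all $\rho(h)$ have coefficients in $\kk$. Let $\mathcal A\subset{\rm Mat}_d(E)$ be the $\kk$-algebra spanned by $\rho(H)$. By Lemma~\ref{lem:codim}(b) and regularity, $\mathcal A$ is generated by finitely many elements of $\rho(H)$. Every monomial in these generators is algebraic over $\kk$, and $\mathcal A$ satisfies the standard polynomial identity of $d\times d$ matrices. Shirshov's theorem \cite[Ch.~2]{KR} states that a finitely generated algebra with a polynomial identity, in which all monomials in the generators are algebraic, has finite dimension. Hence $\iota(M)=\mathcal A\,\iota(f)$ has finite dimension over $\kk$, a contradiction. So Proposition~\ref{prop:lin} applies, and $G$ is expanding.

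\medskip
\noindent{\bf Case 2.} \emph{Every subgroup of finite codimension which preserves $Z$ has a dense orbit in~$Z$.}
\medskip

Such orbits are open by Lemma~\ref{lem:codim}(a). Fix one such subgroup $H$, with open orbit $O$. Among the special proper subvarieties of $Z$ which meet $O$ choose one, say $\overline W$, of maximal dimension $w\ge0$. Let $W=\overline W\cap O$. By a \emph{translate} we mean a set $hW$ with $h\in H$.

For a subgroup $H'\subset H$ of finite codimension, let $D(H')$ be the complement in $O$ of the open $H'$-orbit. By Lemma~\ref{lem:codim}(c) and the choice of $w$,
\begin{equation}\label{eq:D}
\dim D(H')\le w.
\end{equation}
A translate with only finitely many images under $H'$ cannot meet the open $H'$-orbit. So it is a component of $D(H')$. Therefore,
\begin{equation}\label{eq:few}
\text{only finitely many translates have a finite $H'$-orbit.}
\end{equation}
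The use of jets in the following claim is in the spirit of \cite{PZ}.

\claim{1}{Every point of $O$ lies on finitely many translates.}

\noindent\emph{Proof of Claim 1.} By Lemma~\ref{lem:codim}(a) and \eqref{eq:fin}, there is a finite-dimensional subspace $V\subset\cO(X)$ which contains generators of the ideal of $h\overline W$ for every $h\in H$. By B\'ezout's theorem, applied to general curve sections of $\overline W$ through a point, there is an integer $j$ such that no nonzero element of $V|_{\overline W}$ vanishes to order $j$ or more at any point of $\overline W$.

For $y\in O$ let $H(y)\subset H$ be the subgroup which fixes $y$ and acts trivially on $\cO_{X,y}/\mathfrak m_y^j$. It has finite codimension. Let $y\in W$ and $h\in H(y)$. If $f\in V$ vanishes on $h\overline W$, then $f\circ h$ vanishes on $\overline W$ and $f\equiv f\circ h\bmod\mathfrak m_y^j$. So $f$ vanishes on $\overline W$. Thus $hW=W$. By conjugation, for any $y\in O$ the group $H(y)$ preserves every translate through $y$. The claim follows from \eqref{eq:few}.\qed

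\claim{2}{The translates form a partition of $O$.}

\noindent\emph{Proof of Claim 2.} By the choice of $Z$, the subvariety $\overline W$ is bounded. So it is fixed pointwise by a subgroup $H'\subset H$ of finite codimension. This subgroup permutes the finitely many translates through any given point of $W$. By \eqref{eq:few}, only finitely many translates meet $W$. Hence some point of $W$ lies on exactly one translate. By transitivity the same holds for every point of $O$.\qed

\medskip
Lemma~\ref{lem:quot} now provides a surjective equivariant morphism $\pi\colon O\to T$ with $\dim T\ge1$ and with fibers of pure dimension $w$. Let $H'\subset H$ have finite codimension, and let $O'\subset O$ be its open orbit. The preimage of $T\setminus\pi(O')$ lies in $D(H')$. By \eqref{eq:D}, the orbit $\pi(O')$ has finite complement in $T$. So $G$ is expanding by Propositions~\ref{prop:horse} and~\ref{prop:deg}.
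\end{proof}

\subsection{Proofs of the main results}\label{ss:end}
The field $\kk$ is again an arbitrary algebraically closed field.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:var}.}
Assume (i) fails, so that $G$ does not act locally finitely on $\cO(X)$. This remains true after extending scalars to an uncountable algebraically closed field $\kk'$. By Proposition~\ref{prop:struct} and Lemma~\ref{lem:free}, condition (ii) holds over $\kk'$ with some closed sets $Z'_N$. The $\kk$-points of $Z'_N$ form a closed subset $Z_N\subset S^N\times S^N$ with $\dim Z_N\le\dim Z_N'$. So (ii) holds over $\kk$.

Assume (ii) holds, and fix $d\ge1$. Take $N$ so large that $cN>2d$ and $D:=\dim S^N\ge d$. Embed a dense affine open subset of $S^N$ as a closed subset of an affine space; if $S$ is an affine space, use $S^N$ itself. Let $\Sigma$ be the zero set in this open subset of $D-d$ general affine-linear functions. Then $\dim\Sigma=d$. Vanishing at two distinct points imposes $2(D-d)$ independent linear conditions on such a system of functions, whereas $\dim Z_N\le2D-cN<2(D-d)$. Hence no pair of distinct points of $\Sigma$ lies in $Z_N$, and $\Sigma$ is free.

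Finally, if (i) holds, then $G\subset\GL(V)$ for a finite-dimensional subspace $V\subset\cO(X)$. A free curve $\Sigma$ would give injective product morphisms $\Sigma^m\to\GL(V)$ for all $m$, which is impossible. In particular, (i) and (ii) exclude each other.\qed

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:unip}.}
If $G$ is not algebraic, it contains $\mathbf F_2$ by Corollary~\ref{cor:var}. Let $G$ be a connected affine algebraic group. Over $\overline{\mathbb F}_p$ it is a torsion group, which proves (b). In case (a), if $G$ is solvable then it is unipotent, being generated by unipotent elements. Otherwise a quotient of $G$ contains ${\rm SL}_2(\kk)$ or ${\rm PSL}_2(\kk)$. These groups contain $\mathbf F_2$, and so, $G$ does. Finally, a $G$-orbit with more than one point is infinite, and a nilpotent group cannot act on it doubly transitively \cite[Prop.~5.2]{AZ1}.\qed

\section{Free products of root subgroups}\label{sec:toric}

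Let $X$ and $G$ be as in Theorem~\ref{thm:toric}, and let $\kk[x_1,\dots,x_l]\supset\cO(X)$ be the Cox ring of $X$. For a monomial $M$ not involving $x_j$, let $U(M,j)$ be the group of transformations $x_j\mapsto x_j+tM$, $t\in\kk$, which fix the other variables. The generating root subgroups of $G$ lift to groups of this form, which generate a group $\hat G\subset\Aut(\mathbb A^l)$. The natural map $\hat G\to G$ is surjective with central kernel; see \cite[Lem.~2.1 and the proof of Prop.~2.2]{AZ1}. It sends any $U(M,j)\subset\hat G$ to a root subgroup.

Let $\Delta$ be the directed graph on $\{1,\dots,l\}$ in which every generator $U(M,j)$ contributes an arrow $j\to i$ for each variable $x_i$ dividing $M$. Theorem~\ref{thm:toric} is contained in the following proposition. A criterion in terms of cycles for Lie algebras of root derivations was given in \cite[Thm.~5.1]{ALS}.

\begin{proposition}\label{prop:toric}
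The following are equivalent:
\begin{itemize}
\item[(i)] $G$ is an algebraic group;
\item[(ii)] no two root subgroups contained in $G$ generate their free product;
\item[(iii)] if an arrow $j\to i$ contributed by a generator $U(M,j)$ lies on an oriented cycle of $\Delta$, then $M=x_i$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii). In a free product, the reduced words of length $m$ would give an injective morphism $(\kk^*)^m\to G$ for every $m$.

(iii) $\Rightarrow$ (i). Consider the strongly connected components of $\Delta$. For a generator $U(M,j)$, either $M$ is a variable from the component of $j$, or $M$ involves only variables from other components reachable from $j$. Starting from the sinks, we can choose positive weights of the variables, constant on each component, such that the weight of $x_j$ is at least that of $M$ for every generator. Then $\hat G$ preserves the finite-dimensional spaces of polynomials of bounded weight. So $G$ acts locally finitely on $\cO(X)$.

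(ii) $\Rightarrow$ (iii). The first claim extends the ping-pong argument of \cite[Prop.~3.1]{AZ1}.

\claim{1}{Let $U(M,j),U(M',i)\subset\hat G$, where $x_i\mid M$ and $x_j\mid M'$. Then $M=x_i$ and $M'=x_j$.}

\noindent\emph{Proof of Claim 1.} We may assume $j=1$ and $i=2$. Write $M=x_2^cM_1$ and $M'=x_1^dM_2$, where $c,d\ge1$ and $M_1,M_2$ are monomials in $x_3,\dots,x_l$ of degrees $n_1,n_2$. Suppose $cd>1$ or $n_1+n_2>0$. Consider the points $(f_1,f_2,z,\dots,z)$, where $f_1,f_2\in\kk[z]$ have positive degrees $m_1,m_2$. Such a point is of type~1 if $m_1<cm_2+n_1$, and of type~2 if $m_2<dm_1+n_2$. Both types occur.

A nontrivial element of $U(M,1)$ applied to a point of type~1 raises $m_1$ to $cm_2+n_1$. The new point is of type~2, since $d(cm_2+n_1)+n_2>m_2$. The same holds with the indices interchanged. So every nonempty reduced word increases $m_1+m_2$ at a suitable point, and the two subgroups generate their free product. Having trivial center, this product embeds in $G$, contrary to (ii).\qed

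\medskip
Write $j\succ i$ if $x_i\mid M$ for some $U(M,j)\subset\hat G$.

\claim{2}{If $j\succ i\succ h$ and $h\ne j$, then $j\succ h$.}

\noindent\emph{Proof of Claim 2.} Take $U(M,j),U(M',i)\subset\hat G$ with $x_i\mid M$ and $x_h\mid M'$. By Claim~1, $x_j\nmid M'$. Write $M=x_i^cM_0$ with $x_i\nmid M_0$. Conjugating $U(M,j)$ by $U(M',i)$ we see that $\hat G$ contains all the transformations
\[x_j\mapsto x_j+t(x_i+sM')^cM_0,\qquad s,t\in\kk.\]
The span of the polynomials $(x_i+sM')^cM_0$ contains $(M')^cM_0$. So $U((M')^cM_0,j)\subset\hat G$, and $j\succ h$.\qed

\medskip
Let an arrow $j\to i$ contributed by $U(M,j)$ lie on an oriented cycle. Applying Claim~2 along a shortest path from $i$ to $j$ we get $i\succ j$. Then $M=x_i$ by Claim~1.
\end{proof}

\end{document}
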